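\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\setlist[enumerate]{label=(\alph*),itemsep=1pt}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\Static}{\textsc{Static-Match}}
\newcommand{\Sample}{\textsc{Sample}}
\newcommand{\Dec}{\textsc{Dec-Matching}}

\title{Decremental Matching in General Graphs\\ without Fractional Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In decremental matching, an adversary deletes the edges of a graph one by one, and an algorithm must keep a matching whose size is within a factor $1-\eps$ of the maximum. Assadi, Bernstein, and Dudeja (see \cite{ABD22}) solved this problem in general graphs, against an adaptive adversary, with amortized update time $2^{O(1/\eps^2)}\cdot\mathrm{poly}(\log n)$. Their algorithm and its successors compute a robust fractional matching and then round it dynamically.

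We give a short proof of their theorem that needs neither step. Our algorithm samples a sparse subgraph and runs a static matching algorithm on it. If the matching is large, it becomes the output. Otherwise, the edges that violate the dual solution have their sampling probabilities doubled. The analysis consists of one counting argument and one union bound. The output is always correct, and with high probability the amortized update time is $O(\eps^{-3}\log^2 n)$.
\end{abstract}

\section{Introduction}

A \emph{decremental} algorithm starts from a graph $G$ with $n$ vertices and $m$ edges, and keeps a solution up to date while edges are removed. Its cost is measured by the \emph{total update time}, which counts the preprocessing and all the deletions. The solution we want is a matching of size at least $(1-\eps)\mu(G)$, where $\mu(G)$ is the maximum size of a matching in the current graph.

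Gupta and Peng \cite{GP13} achieve this in $O(\sqrt m/\eps^2)$ time per update, even with insertions. For deletions only, polylogarithmic amortized time was obtained by Bernstein, Probst Gutenberg, and Saranurak \cite{BPT20} in bipartite graphs. Assadi, Bernstein, and Dudeja \cite{ABD22} obtained it in general graphs, with a factor $2^{O(1/\eps^2)}$, and Dudeja \cite{Dud24} extended their method to weighted graphs. Chen, Sidford, and Tu \cite{CST25} reduced the update time to $\tilde O(\eps^{-41})$. Most recently, Chen \cite{Che26} obtained total time $\tilde O(m\eps^{-8}+n\eps^{-47})$, also for weighted graphs. We give a simpler proof of the main theorem of \cite{ABD22}, in the following stronger form.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1/2)$, there is a randomized decremental algorithm for general unweighted graphs that always maintains an integral matching of size at least $(1-\eps)\mu(G)$. With high probability its total update time is $O(m\eps^{-3}\log^2 n)$. This holds against an adaptive adversary, even one that sees all past random choices.
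\end{theorem}

If we halt the algorithm when it exceeds this time bound, then the time bound is certain and the matching is correct with high probability, which is the form of the statement in \cite{ABD22}. The dependence on $\eps$ agrees with the $\tilde O(\eps^{-3})$ update time known for bipartite graphs (see \cite{JJST22,BKSW24}). The only result about matchings that we take from the literature is the static algorithm of Duan and Pettie \cite{DP14}, on which \cite{ABD22} also relies.

\section{High-Level Overview}

\subsection{Previous Techniques}

A matching of size about $k$ stays nearly as large for $\eps k$ deletions (see \cite{GP13}). So it is enough to produce each replacement matching in $\tilde O_\eps(k)$ amortized time. The earlier polylogarithmic algorithms extract replacements from a fractional matching that is spread over many edges, using a rounding scheme such as that of Wajc \cite{Waj20}. Most of their effort goes into finding this fractional matching, which in a general graph must respect the odd set constraints.

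\paragraph{Congestion balancing.} The method of \cite{BPT20} gives every edge a small capacity, and raises the capacities of bottleneck edges when no large fractional matching fits. To carry this out in general graphs, \cite{ABD22} sample edges according to capacity and read the bottleneck edges off the dual solution of the sample. They also need two structural theorems that compare the sample with capacitated fractional matchings, a flow computation in the bipartite double cover, a reduction to multigraphs with few vertices, and dynamic rounding.

\paragraph{Entropy regularization.} The algorithms of \cite{CST25,Che26}, following \cite{JJST22}, maximize an entropy-regularized objective. This gives a clean bound on the number of recomputations. It requires a near-linear time solver for concave optimization over the matching polytope and, again, dynamic rounding.

\subsection{Our Contribution: Using the Sample as the Output}

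The fractional matching serves as a promise that a sparse subgraph will contain a large matching. Our observation is that no such promise is needed. We draw a fresh sample whenever we need a matching, and both outcomes are useful.
\begin{enumerate}
\item If we find a large matching in the sample, we output it. The next $\Omega(\eps k)$ deletions pay for the work.
\item If we do not, the dual solution of the sample leaves uncovered an $\Omega(\eps)$ fraction of every large matching of $G$. We scan $G$ and double the sampling probability of each uncovered edge. A probability can double only $O(\log n)$ times, so after $O(\eps^{-1}\log n)$ scans no large matching can be left in $G$.
\end{enumerate}
In particular, we never prove a lower bound on the matching size of a sample. Probability is used only to show that the samples stay sparse, by a union bound over dual solutions. These solutions have $O(k\log n)$ bits, so no vertex reduction is needed when $k$ is much smaller than $n$.

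\paragraph{Origin of the ideas.} Sampling, solving, and doubling the weights of violated constraints goes back to Clarkson \cite{Cla95}. The closest work to ours is the semi-streaming matching algorithm of Assadi \cite{Ass24}, which applies this loop to a fixed graph. Quanrud \cite{Qua24} used it for matroid intersection, with approximate duals and with samples of size nearly linear in the optimum. The arguments for Lemmas~\ref{lem:rounds} and~\ref{lem:capacity} are adapted from \cite{Ass24} and from the capacity analysis in \cite{BPT20,ABD22}, and we give them in full. Resampling to defeat an adaptive adversary appears in \cite{Waj20}. What we add is that this loop, interleaved with the deletions, is already a complete decremental algorithm.

\section{Preliminaries}

\paragraph{Notation.} We write $G=(V,E)$ for the current graph, which is simple, and $m$ for its initial number of edges. We discard the initially isolated vertices, so $2\le n\le 2m$. We may assume $\eps\ge 1/n$, since a $(1-1/n)$-approximate matching is maximum. Let $\delta$ be the power of two with $\eps/8<\delta\le\eps/4$, and put
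\[
L=\lceil 2\log_2 n\rceil,\qquad R=L/\delta .
\]
For a function $\kappa$ on edges, $\kappa(F)=\sum_{e\in F}\kappa(e)$. We use a word RAM with $\Theta(\log n)$-bit words. ``With high probability'' means with probability at least $1-n^{-c}$ for any desired constant $c$, on which the hidden constants may depend. An algorithm has finished processing a deletion when it waits for the next one, and its output must be valid at these moments.

We derive Theorem~\ref{thm:main} from an algorithm for a fixed target size $k$.

\begin{theorem}\label{thm:phase}
For every integer $1\le k\le n$, there is an algorithm $\Dec(G,k)$ with the following guarantees against an adaptive adversary.
\begin{enumerate}
\item Whenever it waits for a deletion, its output is a matching of $G$ of size at least $(1-4\delta)k$.
\item When it stops, $\mu(G)<(1-\delta)k$.
\item With high probability it takes $O(m\delta^{-2}\log n+d\,\delta^{-3}\log^2 n)$ time, where $d$ is the number of deletions it receives.
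\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with $k=n$. While $k\ge1$, run $\Dec(G,k)$ until it stops, and then set $k\leftarrow\lfloor(1-\delta)k\rfloor$. By (b), we always have $\mu(G)\le k$. By (a), the output therefore has size at least $(1-4\delta)k\ge(1-\eps)\mu(G)$. Once $k=0$, the graph has no edges and we output the empty matching.

There are $O(\delta^{-1}\log n)$ calls, and together they receive at most $m$ deletions. By (c) and a union bound over the calls, the total time is $O(m\delta^{-3}\log^2 n)$ with high probability.
\end{proof}

To prove Theorem~\ref{thm:phase}, we use the algorithm of \cite{DP14} through the next lemma. The certificate in the lemma is the dual solution which that algorithm computes. Appendix~\ref{app:static} states their result and checks the three properties.

\begin{lemma}\label{lem:static}
There is a deterministic algorithm $\Static(H)$ that, given a set $H$ of edges on $V$, returns in $O((|H|+1)/\delta)$ time a matching $M\subseteq H$ and a \emph{certificate} $C$. The certificate is a bit string that by itself determines a set of vertex pairs, said to be \emph{covered} by $C$. Moreover:
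\begin{enumerate}
\item $C$ covers every edge of $H$.
\item $C$ covers at most $|M|/(1-\delta)$ edges of any matching on $V$, whether or not that matching lies in $H$.
\item $C$ has $O((|M|+1)\log n)$ bits, and the edges of $G$ that it does not cover can be listed in $O(m)$ time.
\end{enumerate}
\end{lemma}

\section{Algorithm for Theorem~\ref{thm:phase}}

Every edge has a \emph{capacity} $\kappa(e)\in\{2^{-L},\dots,\frac12,1\}$, which is its probability of being sampled. We first explain how to draw a sample without scanning the graph.

\begin{lemma}\label{lem:sample}
Fix the capacities and let $K=\kappa(E)$. In $O(m)$ time we can set up a procedure $\Sample()$ that remains valid as edges are deleted. Each call takes $O(\min\{m,K+L\})$ time and returns a set $H$ of current edges such that:
\begin{enumerate}
\item $H$ contains every current edge of capacity $1$.
\item $\Pr[H\cap F=\emptyset]\le\exp(-\kappa(F))$ for every set $F$ of current edges fixed before the call.
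\end{enumerate}
\end{lemma}

\begin{proof}
For each $i\in\{0,\dots,L\}$, split the edges of capacity $2^{-i}$ into groups of $2^i$ edges, of which the last may be smaller. A full group has total capacity $1$, so there are at most $\min\{m,K+L+1\}$ groups. For each group of edges of capacity $2^{-i}$, a call draws a fresh uniform index $j\in\{1,\dots,2^i\}$. It adds the $j$-th edge of the group to $H$ if that edge exists and has not been deleted.

Part (a) is the case $i=0$. For (b), a group $A$ contributes an edge of $F$ with probability $\kappa(F\cap A)$, independently of the other groups. Hence $\Pr[H\cap F=\emptyset]=\prod_A(1-\kappa(F\cap A))\le\exp(-\kappa(F))$.
\end{proof}

\paragraph{Description of \Dec().} The algorithm runs for $R$ \emph{rounds}, and the capacities change only at the end of a round. Within a round, it computes a matching of a fresh sample after every $\lceil\delta k\rceil$ deletions. The first matching that is too small ends the round, and its certificate decides which capacities to double.

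\begin{algorithm}[H]
\caption{$\Dec(G,k)$}
\begin{algorithmic}[1]
\State $\kappa(e)\gets 2^{-L}$ for every $e\in E$.
\For{$r=1,\dots,R$}
  \State Set up $\Sample()$ for the current capacities.\label{ln:setup}
  \Loop
    \State $H\gets\Sample()$ and $(M,C)\gets\Static(H)$.\label{ln:solve}
    \State \textbf{if} $|M|<(1-3\delta)k$ \textbf{then} go to Line~\ref{ln:double}.
    \State Output $M$. Receive $\lceil\delta k\rceil$ deletions, removing each deleted edge from $G$ and $M$.\label{ln:wait}
  \EndLoop
  \State $\kappa(e)\gets2\kappa(e)$ for every $e\in E$ not covered by $C$.\label{ln:double}
\EndFor
\State Stop.
\end{algorithmic}
\end{algorithm}

An edge of capacity $1$ lies in $H$ by Lemma~\ref{lem:sample}(a), so it is covered by Lemma~\ref{lem:static}(a) and is not doubled. Thus the capacities stay in the allowed range, and \emph{each edge is doubled at most $L$ times}. The analysis rests on two lemmas, which we prove in Section~\ref{sec:proofs}.

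\begin{lemma}\label{lem:rounds}
At the end of round $R$, we have $\mu(G)<(1-\delta)k$.
\end{lemma}

\begin{lemma}\label{lem:capacity}
With high probability, $\kappa(E)=O(k\delta^{-1}\log^2 n)$ throughout the run.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:phase}]
The algorithm waits only in Line~\ref{ln:wait}. There $M$ started with at least $(1-3\delta)k$ edges, and whenever the algorithm waits, it has lost at most $\lceil\delta k\rceil-1<\delta k$ of them. This proves (a). Part (b) is Lemma~\ref{lem:rounds}.

\smallskip\noindent\textbf{Running Time:} In each round, Lines~\ref{ln:setup} and~\ref{ln:double} and the first execution of Line~\ref{ln:solve} take $O(m/\delta)$ time. Over $R$ rounds this is $O(m\delta^{-2}\log n)$. By Lemmas~\ref{lem:static}, \ref{lem:sample} and~\ref{lem:capacity}, with high probability every other execution of Line~\ref{ln:solve} takes $O(k\delta^{-2}\log^2 n)$ time. We charge it to the $\lceil\delta k\rceil$ deletions just before it, at $O(\delta^{-3}\log^2 n)$ per deletion. Finally, locating and removing a deleted edge takes $O(\log n)$ time, and writing and later erasing an output matching costs no more than computing it. This proves (c).
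\end{proof}

\section{Proofs of Lemmas~\ref{lem:rounds} and~\ref{lem:capacity}}\label{sec:proofs}

The first proof counts the doublings on a matching that survives all the rounds.

\begin{proof}[Proof of Lemma~\ref{lem:rounds}]
Suppose that at the end of round $R$, the graph has a matching $N$ with $|N|\ge(1-\delta)k$. Since there are no insertions, $N$ was present in every round. The certificate used in Line~\ref{ln:double} always comes with a matching of size $|M|<(1-3\delta)k\le(1-\delta)^3k$. By Lemma~\ref{lem:static}(b), the number of edges of $N$ that it covers is at most
\[
\frac{|M|}{1-\delta}<(1-\delta)^2k\le(1-\delta)|N| .
\]
So every round doubles more than $\delta|N|$ edges of $N$, which gives more than $R\delta|N|=L|N|$ doublings in total. This is impossible, since each edge is doubled at most $L$ times.
\end{proof}

The second proof shows that a short certificate that covers the sample covers all but a small amount of the capacity.

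\begin{proof}[Proof of Lemma~\ref{lem:capacity}]
By Lemma~\ref{lem:static}(c), there is an integer $b=O(k\log n)$ such that every certificate returned with $|M|<k$ has at most $b$ bits. Let $T=b+1+c\ln n$, where $c$ is a large constant.

Consider one execution of Line~\ref{ln:solve}, and condition on everything before it, including the choices of the adversary. This fixes $G$ and $\kappa$, while the sample uses fresh randomness. For a certificate $C$, let $U(C)$ be the set of edges of $G$ that it does not cover. Call $C$ \emph{bad} if it has at most $b$ bits and $\kappa(U(C))>T$. By Lemma~\ref{lem:static}(a), $C$ can be returned only if $H\cap U(C)=\emptyset$. There are fewer than $2^{b+1}$ strings of at most $b$ bits, so Lemma~\ref{lem:sample}(b) gives
\[
\Pr[\text{a bad certificate is returned}]\le\sum_{C\text{ bad}}\Pr[H\cap U(C)=\emptyset]\le2^{b+1}\exp(-T)\le n^{-c}.
\]
Every execution of Line~\ref{ln:solve} either is the first of its round or directly follows a deletion. So there are at most $R+m=n^{O(1)}$ executions, and with high probability none returns a bad certificate.

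Assume this is the case. The certificate used in Line~\ref{ln:double} has at most $b$ bits, and neither $G$ nor $\kappa$ has changed since it was returned. Hence that line increases $\kappa(E)$ by $\kappa(U(C))\le T$. Initially $\kappa(E)\le m2^{-L}\le1$, and deletions only decrease it. Therefore $\kappa(E)\le1+RT=O(k\delta^{-1}\log^2 n)$ at all times.
\end{proof}

\appendix
\section{The Certificate of \Static()}\label{app:static}

We use the following result. It is the scaling algorithm of \cite[Section~3]{DP14} with all weights equal to $1$, in which case there is a single scale consisting of $O(1/\delta)$ linear-time iterations. The set $\Omega$ consists of the nontrivial active blossoms, which gives (ii). The other conditions are the relaxed complementary slackness conditions (Property~3.1 there) at termination.

\begin{theorem}[Duan and Pettie \cite{DP14}]\label{thm:dp}
Let $\delta\le1/4$ be a power of two. Given a graph with edge set $H$ and no isolated vertices, one can deterministically compute in $O(|H|/\delta)$ time a matching $M$, a laminar family $\Omega$ of odd vertex sets of size at least $3$ (represented as a forest), and values $y(v)$ for vertices $v$ and $z(B)$ for $B\in\Omega$, with the following properties. Here
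\[
yz(uv)=y(u)+y(v)+\sum_{B\in\Omega:\ u,v\in B}z(B).
\]
\begin{enumerate}[label=(\roman*)]
\item All values $y(v)$ and $z(B)$ are nonnegative integer multiples of $\delta/2$.
\item Every $B\in\Omega$ contains exactly $(|B|-1)/2$ edges of $M$.
\item $y(v)=0$ for every vertex $v$ not matched by $M$.
\item $yz(e)\ge1-\delta$ for every $e\in H$, and $yz(e)\le1$ for every $e\in M$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:static}]
Apply Theorem~\ref{thm:dp} to the graph formed by $H$ and its endpoints. This graph can be built in $O(|H|+1)$ time using one reusable table indexed by $V$. Take $y$ to be zero on all other vertices. The certificate $C$ lists the nonzero values of $y$, the forest of the sets in $\Omega$ with their vertices as leaves, and the values of $z$. It covers a pair $uv$ if $yz(uv)\ge1-\delta$. Part (a) then follows from (iv).

For (b), let $N$ be a matching on $V$ all of whose edges are covered. It uses each vertex at most once, and it has at most $(|B|-1)/2$ edges inside an odd set $B$. Hence
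\[
(1-\delta)|N|\le\sum_{e\in N}yz(e)\le\sum_{v}y(v)+\sum_{B\in\Omega}\frac{|B|-1}{2}\,z(B)=\sum_{e\in M}yz(e)\le|M|,
\]
where the equality uses (ii) and (iii), and the last step uses (iv).

For (c), at most $2|M|$ vertices have $y(v)\neq0$, by (iii). The maximal sets of $\Omega$ are disjoint, so by (ii) they contain at most $3|M|$ vertices in total. The forest therefore has $O(|M|)$ nodes. By the last display, every value of $y$ or $z$ is at most $|M|\le n$. By (i) and $1/\delta<8n$, each value takes $O(\log n)$ bits. This gives the bound on the length of $C$.

To list the uncovered edges, store at each set $B$ the sum of $z$ over $B$ and its ancestors. The sum in $yz(uv)$ is the number stored at the lowest common ancestor of $u$ and $v$, or zero if there is none. It is found in constant time after $O(n)$ preprocessing \cite{HT84}, so all edges of $G$ are tested in $O(m+n)=O(m)$ time.
\end{proof}

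\end{document}
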